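\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof of Near-Minimax Regret for\\ High-Dimensional Stochastic Linear Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear contextual bandit with log-concave covariates in $\R^d$ and $s$-sparse arm parameters. Liu and Song showed that a three-stage algorithm based on the thresholded Lasso has expected regret of order $s(\log s)\log(dT)$ over $T$ rounds, and of order $s\log(dT)$ after an initial period. We give a short proof of this theorem, for the same algorithm and the same tuning. The main observation is that, with high probability, every subset containing a fixed fraction of the covariates satisfies a restricted eigenvalue condition, however the subset was chosen. Adaptive sampling then matters only through the probability of pulling a suboptimal arm, and one induction controls this probability in all stages. The proof needs fewer assumptions, and it allows the initial period to be shortened from order $s^5\log(dT)$ to order $s^3\log(dT)$. We also give a short proof of the accompanying minimax lower bound.
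\end{abstract}

\section{Introduction}

Contextual bandits model decisions that are made one at a time from side information, with feedback only on the action taken. In the stochastic linear model, a learner sees i.i.d.\ covariates $X_t\in\R^d$ for $T$ rounds. In each round it pulls one of $K$ arms and receives a noisy linear function of $X_t$, whose coefficients depend on the arm. Its regret is the expected reward lost relative to a learner who knows the coefficients.

In low dimensions, regret logarithmic in $T$ is attainable under a margin condition \cite{GZ}, and the optimal rate for log-concave covariates is $d\log T$ \cite{SZ}. In high dimensions one assumes that each arm parameter has at most $s$ nonzero entries. The Lasso bandit of \cite{BB} has regret $O(s^2\log^2(dT))$, and \cite{WWY} obtains $O(s^2(s+\log d)\log T)$ with a concave penalty. Thresholded Lasso estimators are analyzed in \cite{AAP} when the nonzero coefficients are bounded away from zero. Liu and Song \cite{LS} dispense with that condition. Their main theorem bounds the regret of a three-stage algorithm by $O(s(\log s)\log(dT))$, and by $O(s\log(dT))$ in the last stage. They also prove a lower bound of order $s\log(dT)$.

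\subsection{Regret Analysis under Adaptive Sampling}

The difficulty in the upper bound is that the design matrix of each arm is selected by earlier estimates. The proof in \cite{LS}, the only one we know, follows these matrices block by block. It shows by a Gram--Schmidt construction that the region where an arm wins by a fixed margin has a well-conditioned second moment matrix. It then subtracts the contribution of the covariates on which the current estimate predicts poorly. The restricted eigenvalue theorem of Rudelson and Zhou \cite{RZ} is applied to three different designs. The second and third stages each have their own induction over high-probability events, and a further lemma joins the two.

\smallskip
\noindent\textbf{Our contributions.}
First, we replace this analysis by a statement that does not involve the algorithm: all large subsamples of the covariates satisfy a restricted eigenvalue condition simultaneously (Lemma \ref{lem:sub}). To control the Lasso for an arm, it is then enough to count its pulls. The margin regions, the Gram--Schmidt construction, the upper restricted eigenvalues and the theorem of \cite{RZ} are no longer needed.

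Second, we treat all stages by one deterministic induction on one event. A bound on the probability of a suboptimal pull gives both the number of pulls, needed in Stage 2, and the entrywise convergence of the Gram matrices, needed in Stage 3. Stage 3 requires no restricted eigenvalue condition at all. The result, Theorem \ref{thm:upper}, contains Theorem 6 of \cite{LS}. It omits their sub-Gaussian assumption on the covariates and weakens their linear independence condition on the arms to pairwise separation.

Third, we reprove the lower bound, Theorem 7 of \cite{LS}, using Fano's inequality on one block of coordinates. This replaces the van Trees inequality and the sparse packing lemma used there.

\smallskip
\noindent\textbf{Sources of the ideas.}
The algorithm is that of \cite{LS}. So are the passage from a sup-norm bound to the error of the refitted estimator and the summation of small coefficients over time. The use of planar marginals to compare regret with squared error, and the Bayesian reduction in the lower bound, come from \cite{SZ}. Lemma \ref{lem:sub} is an application of the small-ball method \cite{KM,Me}. Eigenvalue conditions that are uniform over subsamples appear in robust regression \cite{BJK}, and anti-concentration is used for adaptive designs in \cite{LYN}. An induction between suboptimal pulls and estimation errors is used in \cite{LHO}, for a model in which the arms share one parameter. The Lasso computations follow \cite{BRT,Lo}. We use no result of \cite{LS} or \cite{SZ} without proof. We quote only textbook inequalities and the classical bounds on log-concave densities in the plane.

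\subsection{Paper Organization and Notations}

Section \ref{sec:main} states the two regret bounds and derives the upper bound from a bound on the estimation errors. Section \ref{sec:concl} concludes. Appendices \ref{app:det}--\ref{app:upper} complete the proof of the upper bound. Appendix \ref{app:lower} proves the lower bound and is not needed for anything else.

\smallskip
\noindent\textbf{Notations.}
We write $[n]=\{1,\dots,n\}$, $x\vee y=\max\{x,y\}$, $x_+=x\vee0$ and
\[
\ell:=\log(dT).
\]
A prime denotes transposition, and $v_J$ and $M_{J,J'}$ denote subvectors and submatrices. For a matrix $M$, $\|M\|_{\max}$ is the largest absolute entry and $\|M\|_\infty$ is the largest $\ell_1$ norm of a row. Positive constants $C,c$ may change from line to line. They depend only on the quantities $K,m_X,L_3,m_\theta,L_4$ introduced below.

\section{High-dimensional Linear Contextual Bandits}\label{sec:main}

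There are $K\ge2$ arms with parameters $\theta^{(1)},\dots,\theta^{(K)}\in\R^d$. The support $S_k$ of $\theta^{(k)}$ has at most $s$ elements, and $s,d,T\ge2$. In round $t\in[T]$ the learner observes $X_t$, pulls $A_t\in[K]$ and receives
\[
Y_t=X_t'\theta^{(A_t)}+\epsilon_t .
\]
The $X_t$ are i.i.d.\ copies of a vector $X$. The $\epsilon_t$ are i.i.d., independent of the covariates, and $\sigma$-sub-Gaussian for some $\sigma>0$, meaning that $\E e^{x\epsilon_t}\le e^{\sigma^2x^2/2}$ for all $x\in\R$.

Let $\cF_t$ be generated by $(X_i,A_i,Y_i)_{i\le t}$. A rule is permissible if $A_t$ is a function of this history up to time $t-1$, of $X_t$, and of fresh independent randomness. Let $A_t^*$ be the arm maximizing $X_t'\theta^{(k)}$, which is almost surely unique under the assumptions below. The regret in round $t$ is $r_t:=X_t'(\theta^{(A_t^*)}-\theta^{(A_t)})$. We put
\[
\Sigma:=\E[XX'],\qquad \Sigma^{(k)}:=\E[X_tX_t'\ind\{A_t^*=k\}].
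\]

\subsection{The Three-Stage Algorithm}

With $m_X$ and $L_3$ as in Assumption \ref{as:cov} below, set
\[
\lambda_n:=6m_X\sigma\sqrt{\ell/n},\qquad
Q_n^{(k)}(\beta):=\frac1{2n}\sum_{i\le n}\ind\{A_i=k\}(Y_i-X_i'\beta)^2 .
\]
The \emph{Lasso} estimate $\hat\theta_n^{(k)}$ minimizes $Q_n^{(k)}(\beta)+\lambda_n\|\beta\|_1$. The \emph{OPT-Lasso} (thresholded Lasso) estimate $\tilde\theta_n^{(k)}$ minimizes $Q_n^{(k)}$ over the vectors supported on $\{j:|\hat\theta^{(k)}_{n,j}|>28L_3\lambda_n\}$. Any measurable choice of minimizers is allowed.

\begin{definition}[Algorithm of \cite{LS}]\label{def:alg}
Let $\gamma_1$ be a positive integer and $\gamma_2$ a multiple of it. The \emph{update times} are the positive multiples of $\gamma_1$ below $\gamma_2$ and the positive multiples of $\gamma_2$, up to time $T$. At an update time $n$, put $\beta_n^{(k)}:=\hat\theta_n^{(k)}$ if $n<\gamma_2$, and $\beta_n^{(k)}:=\tilde\theta_n^{(k)}$ otherwise. For $t>\gamma_1$, let $\tau(t)$ be the last update time strictly before $t$.

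In Stage 1 ($t\le\gamma_1$), the arm $A_t$ is drawn uniformly from $[K]$. In Stage 2 ($\gamma_1<t\le\gamma_2$) and Stage 3 ($t>\gamma_2$), it maximizes $X_t'\beta_{\tau(t)}^{(k)}$ over $k$, with ties broken arbitrarily.
\end{definition}

Note that $t/2\le\tau(t)<t$, and that $\tau(t)\ge\gamma_2$ exactly in Stage 3.

\subsection{Upper and Lower Bounds on the Regret}

Fix constants $m_X,L_3,m_\theta,L_4>1$.

\begin{assumption}[Covariates]\label{as:cov}
(a) $X$ has mean zero and a log-concave density, and $\|X\|_\infty\le m_X$.
(b) The eigenvalues of $\Sigma$ lie in $[L_3^{-1},L_3]$.
(c) $\|(\Sigma^{(k)})^{-1}\|_\infty\le L_3$ for each $k$.
\end{assumption}

\begin{assumption}[Arm parameters]\label{as:arm}
$\|\theta^{(k)}\|_2\le m_\theta$ and $\|\theta^{(j)}-\theta^{(k)}\|_2\ge L_4^{-1}$ for all $j\ne k$.
\end{assumption}

These conditions are implied by Assumptions 4 and 5 of \cite{LS}. The spectral radius of a matrix is at most its norm $\|\cdot\|_\infty$, and $\Sigma^{(k)}\preceq\Sigma$. Hence (b) and (c) give
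\begin{equation}\label{eq:eig}
L_3^{-1}I\preceq\Sigma^{(k)}\preceq L_3I .
\end{equation}

\begin{theorem}\label{thm:upper}
Under Assumptions \ref{as:cov} and \ref{as:arm}, there are constants $C,C^*$, depending only on $K,m_X,L_3,m_\theta,L_4$, with the following property. If
\begin{equation}\label{eq:gam}
\gamma_1\ge C^*(\sigma^2\vee1)s\ell\qquad\text{and}\qquad\gamma_2\ge C^*s^2\gamma_1,
\end{equation}
then the algorithm of Definition \ref{def:alg} satisfies
\[
\E\sum_{t=1}^Tr_t\le C\gamma_1+C(\sigma^2\vee1)s\ell\log\frac{\gamma_2}{\gamma_1},
\qquad
\E\sum_{t=\gamma_2+1}^Tr_t\le C(\sigma^2\vee1)s\ell .
\]
\end{theorem}
\begin{proof}
See Subsection \ref{sec:proof}.
\end{proof}

\begin{remark}
Theorem 6 of \cite{LS} takes $\gamma_1=C_{\gamma_1}\lceil\sigma^2\vee1\rceil s\lceil\ell\rceil$ and $\gamma_2=C_{\gamma_2}s^4\gamma_1$, for integer constants $C_{\gamma_1},C_{\gamma_2}\ge C^*$. These choices satisfy \eqref{eq:gam}. Our second bound is then their Stage 3 bound, and our first is at most
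\[
C(C_{\gamma_1}+\log C_{\gamma_2}+\log s)(\sigma^2\vee1)s\ell .
\]
This gives their overall bound $CC_{\gamma_1}(\sigma^2\vee1)(\log s)s\ell$. The term $\log C_{\gamma_2}$ is not displayed in \cite{LS}. Their proof also arrives at the factor $\log(\gamma_2/\gamma_1)$, and absorbs $C_{\gamma_2}$ into the constant.
\end{remark}

For the lower bound, let $\Theta(s,L)$ consist of the pairs of $s$-sparse vectors with $\|\theta^{(1)}\|_2\le2L$, $\|\theta^{(2)}\|_2\le2L$ and $\|\theta^{(1)}-\theta^{(2)}\|_2\ge L^{-1}$.

\begin{theorem}\label{thm:lower}
Let $K=2$ and $\epsilon_t\sim\mathcal N(0,\sigma^2)$, and let Assumption \ref{as:cov}(a) and (b) hold. Let $L,\kappa>1$ and $C_*>0$. Suppose that $s\le d$ and $T\ge(2(C_*\vee\sigma^2\vee1)s^5\ell)^\kappa$. Then every permissible rule satisfies
\[
\sup_{\Theta(s,L)}\ \E\sum_{t\in[T]:\ t\ge\lfloor C_*s^5\ell\rfloor}r_t\ \ge\ c\,(1-1/\kappa)\,\sigma^2s\ell ,
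\]
where $c>0$ depends only on $L_3$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

Theorem \ref{thm:lower} contains Theorem 7 of \cite{LS}, which assumes in addition that $3\le s\le(d+2)/3$ and $d\ge s^\kappa$. Their description of the minimax rate (Corollary 8 there) is the combination of these two bounds.

\subsection{Proof of Theorem \ref{thm:upper}: the upper bound}\label{sec:proof}

We use two results. The first, proved in Appendix \ref{app:lc}, converts estimation error into mistakes and regret.

\begin{lemma}\label{lem:greedy}
Suppose that Assumptions \ref{as:cov} and \ref{as:arm} hold. Let $\beta^{(1)},\dots,\beta^{(K)}$ be fixed vectors with $\max_k\|\beta^{(k)}-\theta^{(k)}\|_2=\eta$, and let $A_t$ maximize $X_t'\beta^{(k)}$. Then, for a constant $C_0$,
\[
\P(A_t\ne A_t^*)\le C_0\eta\qquad\text{and}\qquad\E r_t\le C_0\eta^2 .
\]
\end{lemma}

The second, proved in Appendix \ref{app:upper}, bounds the errors $\eta_n:=\max_k\|\beta_n^{(k)}-\theta^{(k)}\|_2$. Define
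\[
H_n^{(k)}:=\frac1n\sum_{i\le n}X_iX_i'\ind\{A_i=k\},\qquad
W_n^{(k)}:=\frac1n\sum_{i\le n}X_i\epsilon_i\ind\{A_i=k\}.
\]

\begin{theorem}\label{thm:est}
Suppose that Assumptions \ref{as:cov} and \ref{as:arm} hold, and that \eqref{eq:gam} holds with $C^*$ large enough. There are a constant $C_1$ and an event $\cE$ with $\P(\cE^c)\le5K/T$ such that, on $\cE$, for every update time $n$:
\begin{enumerate}
\item[(i)] $\eta_n\le C_1\sqrt s\,\lambda_n$;
\item[(ii)] if $n\ge\gamma_2$, then
\[
\eta_n^2\le C\sum_{k\in[K]}\sum_{j\in S_k}\Big[(W_{n,j}^{(k)})^2+(\theta_j^{(k)})^2\,\ind\{|\theta_j^{(k)}|\le31L_3\lambda_n\}\Big].
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $r_t\le\sum_k|X_t'\theta^{(k)}|$ and $X_t$ is independent of $\cF_{t-1}$, we always have $\E[r_t\mid\cF_{t-1}]\le Km_\theta\sqrt{L_3}$. For $t>\gamma_1$, Lemma \ref{lem:greedy} also gives $\E[r_t\mid\cF_{t-1}]\le C_0\eta_{\tau(t)}^2$. Using the latter bound on $\cE$ and the former on $\cE^c$, we obtain
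\[
\E r_t\le C_0\,\E[\eta_{\tau(t)}^2\ind_{\cE}]+C/T,\qquad t>\gamma_1 .
\]
The terms $C/T$ add up to at most $C$. It remains to sum the other terms.

\smallskip
\noindent\textbf{Stage 1.} These rounds contribute at most $C\gamma_1$.

\smallskip
\noindent\textbf{Stage 2.} By Theorem \ref{thm:est}(i) and $\tau(t)\ge t/2$, we have $\eta_{\tau(t)}^2\le C\sigma^2s\ell/t$ on $\cE$. The sum over $\gamma_1<t\le\gamma_2$ is at most $C\sigma^2s\ell\log(\gamma_2/\gamma_1)$.

\smallskip
\noindent\textbf{Stage 3.} Apply Theorem \ref{thm:est}(ii) with $n=\tau(t)$, and fix one of the at most $Ks$ pairs $(k,j)$. The variable $W_{n,j}^{(k)}$ is an average of $n$ martingale differences with variances at most $m_X^2\sigma^2$. So its second moment is at most $2m_X^2\sigma^2/t$, and these bounds sum to at most $C\sigma^2\log T$. The indicator vanishes unless $t\le C\sigma^2\ell/(\theta_j^{(k)})^2$, so the second term sums to at most $C\sigma^2\ell$. The total for this stage is at most $C\sigma^2s\ell$.

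\smallskip
Both claims follow, since $1\le(\sigma^2\vee1)s\ell\le\gamma_1$.
\end{proof}

\section{Conclusion}\label{sec:concl}

With log-concave covariates, an arm that is pulled in a fixed fraction of the rounds has a well-conditioned design, whichever rounds these are. This reduces the analysis of the three-stage algorithm to a bound on the probability of a suboptimal pull. The factor $\log s$ in the overall regret remains. It comes from waiting until $H_n^{(k)}$ is within order $1/s$ of $\Sigma^{(k)}$ in every entry, which our argument guarantees only after order $s^2\gamma_1$ rounds.

\appendix

\section{Deterministic Bounds for the Two Estimators}\label{app:det}

Fix an arm $k$ and a time $n$, and drop these indices from $\theta,S,H,W,\lambda,\hat\theta,\tilde\theta$. The gradient of $Q_n^{(k)}$ at $\beta$ is $H(\beta-\theta)-W$. Let
\[
\mathcal C:=\{v\in\R^d:\|v\|_1\le4\sqrt s\,\|v\|_2\}.
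\]

\begin{lemma}\label{lem:det}
Suppose that Assumption \ref{as:cov} holds and that $\|W\|_\infty\le\lambda/2$.
\begin{enumerate}
\item[(i)] If $a>0$ and $v'Hv\ge a\|v\|_2^2$ for all $v\in\mathcal C$, then $\|\hat\theta-\theta\|_2\le2\sqrt s\,\lambda/a$.
\item[(ii)] If $\|H-\Sigma^{(k)}\|_{\max}\le1/(8L_3s)$, then, with $J:=\{j\in S:|\theta_j|\le31L_3\lambda\}$,
\[
\|\tilde\theta-\theta\|_2\le2L_3\|W_S\|_2+5L_3^2\|\theta_J\|_2\le156L_3^3\sqrt s\,\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta:=\hat\theta-\theta$. Optimality gives $H\Delta=W-\lambda z$, where $\|z\|_\infty\le1$ and $z_j\hat\theta_j=|\hat\theta_j|$ for all $j$. Since $\Delta=\hat\theta$ outside $S$,
\[
\|H\Delta\|_\infty\le\tfrac32\lambda,\qquad
0\le\Delta'H\Delta\le\tfrac32\lambda\|\Delta_S\|_1-\tfrac12\lambda\|\Delta_{S^c}\|_1 .
\]
In particular $\|\Delta\|_1\le4\|\Delta_S\|_1$.

(i) We have $\Delta\in\mathcal C$, so $a\|\Delta\|_2^2\le\frac32\lambda\sqrt s\,\|\Delta\|_2$.

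(ii) By Assumption \ref{as:cov}(c) and $\|\Delta\|_1\le4s\|\Delta\|_\infty$,
\[
\|\Delta\|_\infty\le L_3\|\Sigma^{(k)}\Delta\|_\infty
\le L_3\Big(\tfrac32\lambda+\frac{\|\Delta\|_1}{8L_3s}\Big)
\le\tfrac32L_3\lambda+\tfrac12\|\Delta\|_\infty .
\]
Thus $\|\Delta\|_\infty\le3L_3\lambda$. The selected set $\hat S:=\{j:|\hat\theta_j|>28L_3\lambda\}$ is therefore contained in $S$, and the missed set $M:=S\setminus\hat S$ is contained in $J$.

The matrix $(H-\Sigma^{(k)})_{S,S}$ has operator norm at most $1/(8L_3)$. By \eqref{eq:eig}, the eigenvalues of $H_{S,S}$ lie in $[1/(2L_3),2L_3]$. The normal equations for $\tilde\theta$ read
\[
H_{\hat S,\hat S}(\tilde\theta-\theta)_{\hat S}=W_{\hat S}+H_{\hat S,M}\theta_M ,
\]
so $\|(\tilde\theta-\theta)_{\hat S}\|_2\le2L_3(\|W_S\|_2+2L_3\|\theta_M\|_2)$. The remaining coordinates of $\tilde\theta-\theta$ have norm $\|\theta_M\|_2\le\|\theta_J\|_2$. This proves the first inequality. The second follows from $\|W_S\|_2\le\sqrt s\,\lambda/2$ and $\|\theta_J\|_2\le31L_3\sqrt s\,\lambda$.
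\end{proof}

\section{Two Consequences of Log-concavity}\label{app:lc}

We quote two classical facts. First, marginals of log-concave densities are log-concave (Pr\'ekopa's theorem; see \cite{LV}). Second, there is an absolute constant $c_0>0$ such that every log-concave density $f$ on $\R^2$ with mean zero and identity covariance satisfies, almost everywhere,
\begin{equation}\label{eq:env}
c_0\ind\{\|z\|_2\le c_0\}\le f(z)\le c_0^{-1}e^{-c_0\|z\|_2}.
\end{equation}
The lower bound is in \cite[Theorem 5.14]{LV} and is used only for Theorem \ref{thm:lower}. For the upper bound see \cite{Fr}, or Section 3.2 of the arXiv version of \cite{KS}.

Under Assumption \ref{as:cov}(a) and (b), a linear change of variables shows that \eqref{eq:env} holds for the density of the orthogonal projection of $X$ onto any plane through the origin, with $c_0$ depending only on $L_3$. We use this value of $c_0$ from now on. Integrating out one coordinate, we see that $v'X$ has density at most $B:=2/c_0^2$ for every unit vector $v$.

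\begin{proof}[Proof of Lemma \ref{lem:greedy}]
Fix $j\ne k$. Put $u:=\theta^{(j)}-\theta^{(k)}$ and $w:=u-(\beta^{(j)}-\beta^{(k)})$, so that $\|u\|_2\ge L_4^{-1}$ and $\|w\|_2\le2\eta$. Project $X_t$ onto a plane containing $u$ and $w$. Let $(R,\psi)$ be the polar coordinates of the projection, with $\psi$ measured from $u$. On the event $\{A_t^*=j,A_t=k\}$,
\[
0\le r_t=u'X_t\le w'X_t\le2\eta R,\qquad\text{and hence}\qquad|\cos\psi|\le2L_4\eta .
\]
The angles satisfying the last inequality have measure at most $4\pi L_4\eta$. By \eqref{eq:env},
\[
\E\big[(1+R)\ind\{A_t^*=j,A_t=k\}\big]\le4\pi L_4\eta\int_0^\infty(1+\rho)\,c_0^{-1}e^{-c_0\rho}\rho\,d\rho=C\eta .
\]
So the event has probability at most $C\eta$ and contributes at most $2C\eta^2$ to $\E r_t$. Now sum over the pairs $(j,k)$.
\end{proof}

The next lemma is the key step. The set $I$ in it may depend on the data in any way.

\begin{lemma}[All large subsamples]\label{lem:sub}
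Suppose that Assumption \ref{as:cov}(a) and (b) hold, and let $p\in(0,1]$. There are $a,C_2>0$, depending only on $p,m_X,L_3$, such that for each $n\ge C_2s\ell$, with probability at least $1-T^{-2}$,
\begin{equation}\label{eq:sub}
\frac1n\sum_{i\in I}(X_i'v)^2\ge a\|v\|_2^2
\qquad\text{for all } v\in\mathcal C\text{ and all } I\subseteq[n]\text{ with }|I|\ge pn .
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the set of unit vectors in $\mathcal C$. Put $\delta:=p/(2B)$ and $\varphi(x):=(\delta-|x|)_+$. For $v\in V$, the density bound gives $\E\varphi(X'v)\le B\delta^2=p\delta/2$. Define
\[
D:=\sup_{v\in V}\frac1n\sum_{i\le n}\big(\varphi(X_i'v)-\E\varphi(X'v)\big).
\]
Let $\zeta_i$ be independent random signs. We apply symmetrization, then the contraction principle to the $1$-Lipschitz function $\varphi-\delta$, and then the sub-Gaussian maximal inequality \cite[Sections 11.3 and 2.5]{BLM}. This gives
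\[
\E D\le2\,\E\sup_{v\in V}\frac1n\sum_{i\le n}\zeta_iX_i'v
\le8\sqrt s\;\E\Big\|\frac1n\sum_{i\le n}\zeta_iX_i\Big\|_\infty
\le8m_X\sqrt{\frac{2s\log(2d)}n}.
\]
Changing one $X_i$ changes $D$ by at most $\delta/n$. By the bounded differences inequality \cite[Theorem 6.2]{BLM}, $D\le\E D+\delta\sqrt{\ell/n}$ with probability at least $1-e^{-2\ell}\ge1-T^{-2}$. For $C_2$ large enough, this bound is at most $p\delta/4$.

Suppose that $D\le p\delta/4$. Since $|x|\ge\delta-\varphi(x)$ and $\varphi\ge0$, every $v\in V$ and every $I$ with $|I|\ge pn$ satisfy
\[
\frac1n\sum_{i\in I}|X_i'v|\ \ge\ p\delta-\frac1n\sum_{i\le n}\varphi(X_i'v)\ \ge\ p\delta-\frac{p\delta}2-D\ \ge\ \frac{p\delta}4 .
\]
The Cauchy--Schwarz inequality gives \eqref{eq:sub} with $a=(p\delta/4)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:est}: Estimation Errors}\label{app:upper}

Take $a$ and $C_2$ from Lemma \ref{lem:sub} with $p:=1/(2KL_3m_X^2)$, and put $C_1:=\max\{2/a,\,156L_3^3\}$. These constants and $C_0$ are fixed before $C^*$. We take $C^*\ge C_2\vee1$ and enlarge it below. Define
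\[
\pi_t:=\P(A_t\ne A_t^*\mid\cF_{t-1}),\qquad
\Gamma_t^{(k)}:=\E[X_tX_t'\ind\{A_t=k\}\mid\cF_{t-1}].
\]
Since $X_t$ is independent of $\cF_{t-1}$,
\begin{equation}\label{eq:Gam}
\|\Gamma_t^{(k)}-\Sigma^{(k)}\|_{\max}\le m_X^2\pi_t .
\end{equation}

\medskip
\noindent\textbf{Step 1: the event $\cE$.}
Let $\cE$ be the event that \eqref{eq:sub} holds for all $\gamma_1\le n\le T$ and that, for all $n\in[T]$ and $k\in[K]$,
\begin{equation}\label{eq:mart}
\|W_n^{(k)}\|_\infty\le3m_X\sigma\sqrt{\frac\ell n}=\frac{\lambda_n}2,
\qquad
\Big\|H_n^{(k)}-\frac1n\sum_{t\le n}\Gamma_t^{(k)}\Big\|_{\max}\le3m_X^2\sqrt{\frac\ell n}.
\end{equation}
By the Azuma--Hoeffding inequality \cite[Theorem 2.19]{Wa}, an average of $n$ conditionally $b$-sub-Gaussian martingale differences exceeds $3b\sqrt{\ell/n}$ in absolute value with probability at most $2e^{-9\ell/2}$. Each entry in \eqref{eq:mart} is such an average, with $b=m_X\sigma$ or $b=m_X^2$. Hence
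\[
\P(\cE^c)\le T\cdot T^{-2}+2KT(d+d^2)(dT)^{-9/2}\le5K/T .
\]
The rest of the proof is deterministic and takes place on $\cE$.

\medskip
\noindent\textbf{Step 2: suboptimal pulls are rare.}
We use induction over the update times. Let $n$ be one of them, and assume (i) at all earlier ones. For $n=\gamma_1$ this assumes nothing. Lemma \ref{lem:greedy}, the inequality $\tau(t)\ge t/2$ and \eqref{eq:gam} give, for $C^*$ large enough,
\begin{equation}\label{eq:pi}
\pi_t\le C_0\eta_{\tau(t)}\le6m_XC_0C_1\sqrt{\frac{2\sigma^2s\ell}t}\le\frac1{2L_3m_X^2}\sqrt{\frac{\gamma_1}t},
\qquad\gamma_1<t\le n .
\end{equation}
Fix an arm $k$.

\medskip
\noindent\textbf{Step 3: the case $n<\gamma_2$.}
We count the set $I:=\{t\le n:A_t=k\}$ using the $(1,1)$ entry of the Gram matrix. For $t\le\gamma_1$, the $(1,1)$ entry of $\Gamma_t^{(k)}$ is $\Sigma_{11}/K\ge1/(KL_3)$. For $\gamma_1<t\le n$, it is at least $1/L_3-1/(2L_3)\ge1/(KL_3)$, by \eqref{eq:eig}, \eqref{eq:Gam} and \eqref{eq:pi}. Since $n\ge C^*\ell$, \eqref{eq:mart} gives, for $C^*$ large enough,
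\[
\frac{m_X^2|I|}n\ \ge\ (H_n^{(k)})_{11}\ \ge\ \frac1{KL_3}-3m_X^2\sqrt{\frac\ell n}\ \ge\ \frac1{2KL_3}.
\]
Thus $|I|\ge pn$, and \eqref{eq:sub} is the hypothesis of Lemma \ref{lem:det}(i). That lemma gives (i) at time $n$.

\medskip
\noindent\textbf{Step 4: the case $n\ge\gamma_2$.}
We have $\pi_t\le\sqrt{\gamma_1/t}$ for all $t\le n$. This is trivial for $t\le\gamma_1$ and follows from \eqref{eq:pi} otherwise. So $n^{-1}\sum_{t\le n}\pi_t\le2\sqrt{\gamma_1/n}$. By \eqref{eq:Gam}, \eqref{eq:mart} and $\ell\le\gamma_1$,
\[
\|H_n^{(k)}-\Sigma^{(k)}\|_{\max}\le5m_X^2\sqrt{\frac{\gamma_1}n}\le\frac{5m_X^2}{s\sqrt{C^*}}\le\frac1{8L_3s},
\]
provided that $C^*\ge(40L_3m_X^2)^2$. Lemma \ref{lem:det}(ii) now gives both (i) and (ii) at time $n$. This closes the induction. \qed

\section{Proof of Theorem \ref{thm:lower}: the Lower Bound}\label{app:lower}

Here $c$ depends only on $L_3$. Put $t_0:=(C_*\vee\sigma^2\vee1)s^5\ell$, so that $t_0\le T^{1/\kappa}/2$. We count only the rounds $t\in[t_0,T]$.

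Take $\theta^{(1)}=0$ and $\theta^{(2)}=u:=(1,\xi')'$, where $\xi\in\R^{d-1}$ is random. Choose $s-1$ disjoint blocks of $m:=\lfloor(d-1)/(s-1)\rfloor$ coordinates of $\xi$, and set the other coordinates to zero. Under each prior below, the blocks are i.i.d., and each block has at most one nonzero entry, of size at most $s^{-1/2}$. Then $\|\xi\|_2\le1$ and $(0,u)\in\Theta(s,L)$, so it suffices to bound the Bayes regret from below.

\medskip
\noindent\textbf{Step 1: from regret to estimation.}
Let $\bar\xi:=\E[\xi\mid\cF_{t-1}]$ and $v:=(1,\bar\xi')'$. The covariate $X_t$ and the randomness used in round $t$ are independent of $(\xi,\cF_{t-1})$. Therefore
\[
\E[u'X_t\ind\{A_t=2\}]=\E[v'X_t\ind\{A_t=2\}]\le\E[v'X_t\ind\{v'X_t>0\}]=\E[u'X_t\ind\{v'X_t>0\}].
\]
Since $r_t=(u'X_t)_+-u'X_t\ind\{A_t=2\}$, it follows that
\[
\E r_t\ge\E[u'X_t\ind\{u'X_t>0\ge v'X_t\}].
\]
Condition on $(u,v)$, and let $\phi$ be the angle between them. In a plane containing both vectors, the last event is a sector of opening $\phi$ adjacent to the line orthogonal to $u$. By the lower bound in \eqref{eq:env}, the conditional expectation is at least
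\[
c\|u\|_2\int_0^\phi\sin\psi\,d\psi\ \ge\ c(1-\cos\phi)\ \ge\ \frac c2\sin^2\phi .
\]
By Lagrange's identity, keeping only the terms that involve the first coordinate,
\[
4\sin^2\phi\ge\|u\|_2^2\|v\|_2^2\sin^2\phi=\sum_{i<j}(u_iv_j-u_jv_i)^2\ge\|\xi-\bar\xi\|_2^2 .
\]
Hence $\E r_t\ge c\,\E\|\xi-\bar\xi\|_2^2$.

\medskip
\noindent\textbf{Step 2: one block at a time.}
Suppose that the law of a block is a mixture of uniform laws on sets of $N\ge4$ points with mutual distances in $[\delta,3\delta]$, where
\begin{equation}\label{eq:delta}
\delta^2\le\frac{\sigma^2\log N}{18L_3t}.
\end{equation}
Condition on this set and on the other blocks. For two of the $N$ remaining candidates $u,\tilde u$, the chain rule bounds the Kullback--Leibler divergence between the laws of the history up to time $t-1$ by
\[
\sum_{i<t}\frac{\E(X_i'(u-\tilde u))^2}{2\sigma^2}\le\frac{9L_3t\delta^2}{2\sigma^2}\le\frac{\log N}4 .
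\]
Fano's inequality \cite[Section 15.3]{Wa} states that, if all pairwise divergences are at most $D$, then every test has average error at least $1-(D+\log2)/\log N$. Here this is at least $1/4$. Apply it to the test that selects the candidate nearest to $\bar\xi$. When that test errs, $\bar\xi$ is at distance at least $\delta/2$ from $\xi$ on the block. So each of the $s-1$ blocks contributes at least $\delta^2/16$ to $\E\|\xi-\bar\xi\|_2^2$, and
\begin{equation}\label{eq:rt}
\E r_t\ge c\,s\delta^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3: the prior when $d\le T^2$.}
Let the first entry of each block be uniform on $[0,s^{-1/2})$. For a given $t$, put $q:=\lceil\sqrt{L_3t/(\sigma^2s)}\,\rceil$ and $\delta:=s^{-1/2}/(4q)$. Cutting the interval into $q$ pieces of length $4\delta$ exhibits this prior as a mixture of uniform laws on four-term progressions with step $\delta$. Since $t\ge\sigma^2s$,
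\[
\frac{\sigma^2}{64L_3t}\le\delta^2\le\frac{\sigma^2}{16L_3t},
\]
so \eqref{eq:delta} holds with $N=4$. The prior does not depend on $t$. Summing \eqref{eq:rt}, we find that the Bayes regret is at least
\[
c\,\sigma^2s\log\frac T{2t_0}\ \ge\ c\,(1-1/\kappa)\,\sigma^2s\log T .
\]
This suffices, because $\log T\ge\ell/3$ in the present case.

\medskip
\noindent\textbf{Step 4: the prior when $d>T^2$.}
Now $\sqrt d>T\ge2s$, so $m\ge\lfloor d/s\rfloor\ge\sqrt d\ge4$ and $\log m\ge\ell/3$. Put $\delta^2:=\sigma^2\log m/(18L_3T)$, which is at most $1/s$ because $T\ge t_0$. In each block, place the value $\delta/\sqrt2$ at a uniformly random position. Then \eqref{eq:delta} holds with $N=m$ for every $t\le T$. There are at least $T/2$ rounds in $[t_0,T]$, so \eqref{eq:rt} gives a Bayes regret of at least $c\,\sigma^2s\ell$. \qed

\end{document}
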